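\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\me}[1]{\langle\kappa'|#1|\kappa\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\begin{document}

\title{Dressed charges and Kac-Moody currents from unitarity\\
in integrable chains of arbitrary Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the rational integrable chain of any simple Lie algebra of rank
$\nu$, in a phase with $\nu$ gapless branches, the Bethe-ansatz spectrum
is shown to determine the long-wavelength density operators. On every
low-lying state the Fourier modes of the Cartan densities converge in
norm to generators of $2\nu$ independent chiral $U(1)$ Kac-Moody
algebras, weighted by the dressed charge matrix. Transitions which
involve two Fermi points, or more than one particle-hole pair, are
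suppressed by explicit powers of the length. The proof uses neither
Bethe wave functions nor determinant formulas. It rests on an exact
inequality which bounds form factors by transfer-matrix eigenvalues.
\end{abstract}
\maketitle

The low-energy description of an integrable chain with $\nu$ gapless
branches has two parts: (i) the spectrum, and (ii) the action of
microscopic operators on the low-lying states. The nested Bethe ansatz
gives (i) in terms of $\nu$ velocities and a dressed charge matrix $Z$
\cite{IKR}. Concerning (ii), Carmelo and Castro Neto \cite{CCN} argued
that the entries of $Z$ are matrix elements of the Cartan densities
between the ground state and the lowest particle-hole states, and that
these densities belong to independent Kac-Moody algebras. Their argument
presumes that only single-pair states contribute to the static
susceptibility, and that its long-wavelength value is the thermodynamic
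one. Later derivations avoid these assumptions by analyzing determinant
formulas for form factors, at rank one \cite{rank1} and for the $SU(3)$
chain \cite{KR}. For general rank, Kozlowski and Ragoucy \cite{KR} had to
postulate the large-volume form factors. Gaussian limits have been proved
by other means at weak coupling and for part of the six-vertex phase
diagram \cite{rigorous}. We know of no derivation of (ii) for the general
orthogonal, symplectic or exceptional chains.

In this Letter we derive (ii) from (i), for the Cartan densities of all
simple Lie algebras at once. The usual Bethe-ansatz description of the
spectrum is our hypothesis, stated below as (A) and (B). Nothing is
assumed about matrix elements. We obtain the formula of Ref.~\cite{CCN}
as one entry of an operator limit which holds on all low-lying states.
The convergence is in norm, so the total weight of the remaining states
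vanishes. The main tool is an exact finite-size inequality, which does
not depend on (A) or (B). We apply it to pairs of auxiliary spaces with
complex conjugate spectral parameters. Such a pair remains unitary even
when it resolves the individual levels at one Fermi point.

We begin with the models. Let $\fg$ have simple roots $\alpha_a$,
$a=1,\dots,\nu$, and put $B_{ab}=(\alpha_a,\alpha_b)$ and
$d_a=B_{aa}/2$, with $d_a=1$ for short roots. The Yangian is generated by
$x\in\fg$ and by elements $\hat x$ with coproduct
$\hat x\otimes1+1\otimes\hat x+\frac i2[x\otimes1,C]$, where $C$ is the
Casimir tensor. The module $A(u)$ is obtained from $A$ by
$\hat x\to\hat x+ux$. We normalize the fundamental modules $V_a$ so that
$\hat x$ kills the highest vector for $x$ in the Cartan subalgebra. Three
known facts about finite-dimensional modules will be used.

(a) If $A$ and $B$ are irreducible, so is $A(u)\otimes B$ for generic
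$u$. There is a rational matrix $R_{AB}(u)$, fixing the product of the
highest vectors, whose product $\check R_{AB}(u)$ with the flip is an
intertwiner. It obeys the Yang-Baxter equation and
$R_{BA}(-u)=R_{AB}(u)^{-1}$. It is regular and invertible wherever
$A(u)\otimes B$ is irreducible, and
$R_{AB}(u)=1+i(C-\mathrm{const})/u+O(u^{-2})$ \cite{Drinfeld}.

(b) $V_a(u)\otimes V_b$ is irreducible if $\mathrm{Re}\,u\neq0$, and
$V_a(u)\otimes V_a$ is irreducible if $|u|<d_a$ \cite{GW}. In particular
$\check R_{aa}(0)=1$.

(c) $V_a(id_a/2)\otimes V_a(-id_a/2)$ has exactly two composition
factors. For each Dynkin neighbor $b$ of $a$ with $d_b\geq d_a$, the
lower factor has the form $V_b\otimes N$. This is the first relation of
the $T$-system \cite{Tsystem}.

We call a module unitary if it has a positive inner product in which $x$
and $\hat x$ are Hermitian for all Hermitian $x\in\fg$. By the coproduct
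formula, tensor products of unitary modules are unitary. Schur's lemma
and continuity then show that, for irreducible unitary $A$ and $B$, the
matrix $R_{AB}(u)$ is unitary at real $u$.

Each of the $L$ sites carries a unitary fundamental module $V_{a_0}$,
denoted by $0$. By a line we mean an irreducible auxiliary module with
its spectral parameter included, and we write $R_{AB}=R_{AB}(0)$. Let
$n^a$ count how many times $\alpha_a$ has been subtracted from the
highest weight. The monodromy and transfer matrices with twist $\phi$ are
$T_A=e^{i\sum_a\phi_an^a_A}R_{AL}\cdots R_{A1}$ and $t_A=\Tr_AT_A$.
Unless stated otherwise $\phi=0$, and then $t_0=e^{-iP}$ is the
translation. The Hamiltonian is $H=\sum_xh(x)$, where
$h(x)=i\check R_{00}'(0)$ acts on sites $x$ and $x+1$. The energy current
$j(x)=i[h(x-1),h(x)]$ has the conserved sum
$\mathcal Q=i\partial_u^2\ln t_{0(u)}|_{u=0}$. External fields serve only
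to fix the numbers $N_a=\sum_xn^a(x)$.

Put $\theta_y(\lambda)=2\arctan(\lambda/y)$, $\theta_0=0$, and
$p_y=\theta_y'/2\pi$. The Bethe equations for the $N_a$ roots
$\lambda^a_j$ read
\begin{equation}
L\delta_{aa_0}\theta_{d_a/2}(\lambda^a_j)
-\sum_{b,l}\theta_{B_{ab}/2}(\lambda^a_j-\lambda^b_l)+\phi_a=2\pi I^a_j .
\label{bethe}
\end{equation}
With $Q_a(u)=\prod_j(u-\lambda_j^a)$, the eigenvalue of $t_{V_a(u)}$ is
\cite{analytic}
\begin{align}
\Lambda_a(u)&=\frac{Q_a(u-id_a/2)}{Q_a(u+id_a/2)}
\Bigl\{1+\fa_a(u+id_a/2)\,[1+M_a(u)]\Bigr\},\label{eigen}\\
\fa_a(w)&=e^{i\phi_a}\Bigl(\frac{w-id_a/2}{w+id_a/2}\Bigr)^{L\delta_{aa_0}}
\prod_b\frac{Q_b(w+iB_{ab}/2)}{Q_b(w-iB_{ab}/2)} .\nonumber
\end{align}
There is one term for each weight vector of $V_a$, and a factor $\fa_b$
lowers the weight by $\alpha_b$. The function $M_a$ is a finite sum of
products of factors $\fa_b(u+it)$ with $2t$ an integer and $t\geq d_a/2$,
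the inequality being strict at least once in each product \cite{FM}. The
one exception is the long node of $G_2$, where a factor $\fa_b(u+i)$
occurs, always together with $\fa_b(u+2i)\fa_b(u+3i)$. The eigenvalues of
$H$ and $\mathcal Q$ are the sums over the roots of
$\epsilon_a=-2\pi\delta_{aa_0}p_{d_a/2}$ and of $-\epsilon_a'$.

Let $K$ be the integral operator with kernel $p_{B_{ab}/2}(\lambda-\mu)$
on the Fermi zones $[-\xi_a,\xi_a]$, and let $(f,g)$ be the integral
pairing on these zones. Dressing is defined on the whole real line by
$f^\dr+Kf^\dr=f$. If $e_b$ has the constant components $\delta_{ab}$, the
root densities, dressed charges and velocities are
\[
\rho=-\frac{\epsilon^\dr}{2\pi},\qquad Z_{ab}=(e_b^\dr)_a(\xi_a),\qquad
v_a=\frac{w_a}{2\pi\rho_a(\xi_a)},\quad
w_a=(\epsilon')^\dr_a(\xi_a).
\]
In the ground state $|\emptyset\rangle$ the $I^a_j$ form $\nu$
consecutive blocks. Their ends are the Fermi points $s=(a,\sigma)$,
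$\sigma=\pm$, and we put $\rho_s=\rho_a(\xi_a)$. A particle-hole state is
labeled by a collection $\kappa=(\kappa_s)$ of $2\nu$ partitions: the
$j$th quantum number, counted from $s$, is moved outward by the $j$th
part of $\kappa_s$. Our hypotheses are the following.

(A) For each $\kappa$ and large $L$ there is a normalized common
eigenvector $|\kappa\rangle$ of the transfer matrices and their adjoints,
with eigenvalues (\ref{eigen}) and real roots solving (\ref{bethe}). The
vector and the roots are differentiable in $\phi$ near zero. As
$L\to\infty$ the roots of species $a$ approach $[-\xi_a,\xi_a]$ and fill
it with density $\rho_a$. The functions $\rho_a$ are positive on the real
line, the $v_a$ are positive, and the $\xi_a>0$ are distinct.

(B) For each $\Gamma$ there is a finite set of labels whose vectors span,
for large $L$, all eigenvectors of $H$ with the given $N_a$, with
momentum within $\Gamma/L$ of that of $|\emptyset\rangle$, and with
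energy below $E_\emptyset+\Gamma/L$.

This is the standard picture of the $[U(1)]^\nu$ phase at generic fields
\cite{IKR,CCN,KR}, where umklapp states have distant momenta. One may
equally take for $|\emptyset\rangle$ the lowest state of another charge
or umklapp sector.

For an integer $m\neq0$ let $k=2\pi m/L$ and $X_m=\sum_xe^{-ikx}X(x)$. We
define operators $J^s_m=(J^s_{-m})^\dagger$ on the particle-hole states by
\[
\me{J^s_m}=-\me{h_{\sigma m}}/2\pi\rho_s
\]
if $\kappa'$ differs from $\kappa$ only at $s$ and
$|\kappa'_s|=|\kappa_s|-m$, and by zero otherwise. Our main result is
that, under (A) and (B), three statements hold as $L\to\infty$ with
labels and mode numbers fixed.

(I) The Cartan densities are Kac-Moody currents weighted by $Z$:
\begin{align}
&\Bigl\|\Bigl(n^b_m-\sum_aZ_{ab}\,(J^{a+}_m+J^{a-}_{-m})\Bigr)
|\kappa\rangle\Bigr\|\to0,\label{main}\\
&\bigl\|\bigl([J^s_m,J^{s'}_l]-m\,\delta_{ss'}\delta_{m+l,0}\bigr)
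|\kappa\rangle\bigr\|\to0 .\label{KM}
\end{align}

(II) If $\kappa$ and $\kappa'$ differ at two or more Fermi points, then
$\me{n^b_m}=O(L^{-1})$.

(III) If they differ by more than one particle-hole pair, then
$\me{n^b_m}=O(L^{-1/2})$.

To prove these statements we first derive the exact inequality. Following
Pozsgay \cite{Pozsgay}, we attach to two lines the operators
\[
O_{AB}=iR_{AB}^{-1}R_{AB}',\qquad
\Omega_{AB}=\Tr_{AB}(O_{AB}T_AT_B).
\]
The inversion relation gives $O_{BA}=R_{AB}O_{AB}R_{AB}^{-1}$. Together
with $R_{AB}T_AT_B=T_BT_AR_{AB}$ this gives $\Omega_{AB}=\Omega_{BA}$.
Regularity gives $\Omega_{00}=h(1)t_0^2$. The logarithmic derivative of
$R_{AB}R_{AC}R_{BC}=R_{BC}R_{AC}R_{AB}$ with respect to the parameter of
$A$ is
\[
(R_{AC}R_{BC})^{-1}O_{AB}R_{AC}R_{BC}+R_{BC}^{-1}O_{AC}R_{BC}
=R_{AB}^{-1}O_{AC}R_{AB}+O_{AB}.
\]
Multiply by $T_AT_BT_C$ and take the trace. The conjugations merely
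reorder the monodromy matrices, and we obtain
$[t_C,\Omega_{AB}]=[t_B,\Omega_{AC}]$.

Now let $|\kappa\rangle$ and $|\kappa'\rangle$ be any two common
eigenvectors with different momenta, and let $\Delta$ denote the value in
$\kappa'$ minus the value in $\kappa$. The commutator identity for the
triples $(A,B,0)$ and $(0,A,0)$ yields
\begin{equation}
\me{\Omega_{AB}}=F\,\Delta t_A\,\Delta t_B,\qquad
F=\me{h(1)t_0^2}/(\Delta t_0)^2 .
\label{factor}
\end{equation}
Here $F$ is independent of the lines, like the universal form factor of
Ref.~\cite{PRS}. If $A$ and $B$ are unitary, then $T_AT_B$ is unitary and
$\|\Omega_{AB}\|$ is at most the trace norm of $O_{AB}$. Hence
\begin{equation}
|\me{h(x)}|\leq
\frac{4\sin^2(\Delta P/2)\,\|O_{AB}\|_1}{|\Delta t_A|\,|\Delta t_B|}.
\label{ineq}
\end{equation}
This holds for every $L$ and at all energies. Since $O_{AB}$ is
Hermitian, $\|O_{AB}\|_1$ is the sum of the moduli of its eigenvalues. It
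can therefore be estimated in any basis, without knowing the inner
product.

The Cartan densities are reached from (\ref{factor}) with $B=0$,
$A=V_{a_0}(u)$ and $u\to\infty$, at nonzero twist. Let
$S_b=\sum_j\lambda^b_j$, and let
$\omega=\sum_\mu e^{i\phi\cdot n(\mu)}\mu$, summed over the weights of
$A$. For states with equal $N_a$, Eq.~(\ref{eigen}) and the expansion in
(a) give, at order $u^{-2}$,
\[
\Delta t_A\simeq-\frac{i}{u^2}\sum_b(\omega,\alpha_b)\Delta S_b,\qquad
\me{\Omega_{A0}}\simeq-\frac1{u^2}\sum_b(\omega,\alpha_b)\me{n^b(1)t_0}.
\]
The weights sum to zero, and $\sum_\mu\mu\otimes\mu$ is nondegenerate. So
$\omega$ takes every direction as $\phi\to0$ along rays, and at $\phi=0$
\begin{equation}
(e^{-i\Delta P}-1)\me{n^b(x)}=i\,\Delta S_b\,\me{h(x)} .
\label{cartan}
\end{equation}

We next construct the lines to be used in (\ref{ineq}). We claim that
\begin{equation}
V_a(\xi+iy)\otimes V_a(\xi-iy),\qquad \xi\ \text{real},\quad |y|<d_a/2,
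\label{pair}
\end{equation}
is unitary, and that its Gram matrix has condition number $O(1/\delta)$,
where $\delta=d_a/2-|y|$. The argument is the classical one for
complementary series \cite{complementary}.

Suppose first that $V_a$ is unitary. Taking adjoints of the generators in
the product inner product changes $y$ to $-y$. The intertwiner
$G=\check R_{aa}(2iy)$ thus defines an invariant form. It is Hermitian,
because $G^\dagger$ is an intertwiner with the same normalization. By (b)
it equals $1$ at $y=0$ and stays invertible, so it is positive. At the
endpoint $\delta=0$, the orders of vanishing of $\check R_{aa}$ define a
filtration by submodules, the Jantzen filtration. By (c) at most two
orders occur. On the two-dimensional weight space just below the top, the
eigenvalues are the $\mathfrak{sl}_2$ ones, $1$ and
$(d_a-2y)/(d_a+2y)$. The two orders therefore differ by one. This proves
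the bound on the condition number, also for complex arguments at distance
$\delta$ from $\pm id_a$.

It remains to see that every $V_a$ is unitary. Write (\ref{pair}), with
$\xi=0$, in orthonormal bases. Its generators are Hermitian matrices with
bounded spectra, so along a sequence $y\to d_a/2$ they converge to a
unitary module. Traces of products of generators also converge. The limit
thus has the composition factors listed in (c), and $V_b\otimes N$ is
unitary. By our normalization $V_b$ is isomorphic to its Hermitian dual.
Drinfeld polynomials are multiplicative, so the same is true of $N$. The
invariant form on $V_b\otimes N$ is then a product of invariant forms,
and each must be definite. Thus unitarity passes from $a$ to each
neighbor with $d_b\geq d_a$. For simply laced $\fg$ we start at $a_0$.
Otherwise we start at a short node whose module is irreducible under
$\fg$, and hence unitary: the spinor of $\mathfrak{so}(2\nu+1)$, the
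vector of $\mathfrak{sp}(2\nu)$, the $\mathbf{26}$ of $F_4$, or the
$\mathbf7$ of $G_2$. All nodes are reached.

To evaluate the transfer matrices of these lines we need the usual
linearization of (\ref{bethe}). The operator $1+K$ is strictly positive.
Indeed, its symbol at wave number $q$ has diagonal entries
$1+e^{-d_a|q|}\geq2e^{-d_a|q|/2}$. Its entries on Dynkin edges have
modulus at most $e^{-(d_a+d_b)|q|/4}$, and the underlying simple graph
has adjacency norm below $2$. Subtract the equations for two labels and
put $\eta_j=L\rho(\lambda_j)\Delta\lambda_j$. The mean value theorem
gives $(1+K_L+o(1))\eta=\Delta I$, where $K_L$ discretizes $K$ with
weights $1/L\rho$. This matrix has a uniformly bounded inverse in
$\ell^1$, and its off-diagonal entries are $O(1/L)$. Roots with unchanged
quantum numbers therefore move by $O(L^{-2})$, and the finitely many
others by $(\Delta I_j+o(1))/L\rho_s$. For smooth $f$ it follows that
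\begin{equation}
\Delta\sum_{a,j}f_a(\lambda^a_j)=\sum_s
\frac{\sigma\,(f')^\dr_a(\sigma\xi_a)}{L\rho_s}\,\Delta|\kappa_s|
+o(L^{-1}),\qquad
\partial_{\phi_b}\sum_{a,j}f_a(\lambda^a_j)\to-\frac{(e_b^\dr,f')}{2\pi}.
\label{linear}
\end{equation}
Moreover $\Delta P=(2\pi/L)\sum_s\sigma\Delta|\kappa_s|$ exactly.

We also need to know that $\fa_b(w)$ is exponentially small in the upper
half plane. The roots are spaced by at least $\mathrm{const}/L$. Hence,
at distances of at least this order from its zeros and poles,
$L^{-1}\ln|\fa_b|$ tends to a logarithmic potential $U_b$, odd in
$\mathrm{Im}\,w$. Put $d=d_b$, and split $\rho_b=\rho^p+\rho^h$ into its
parts inside and outside the zone. The equation for $\rho_b$ reads
\[
\rho^p+p_d*\rho^p+\rho^h=\sum_yp_y*\mu_y .
\]
Here the $\mu_y$ are positive measures, coming from the sites and from
the neighboring species, and all $y\geq d/2$. We have
$\ln|(w-iy)/(w+iy)|=-\pi\int_{|t-y|}^{t+y}p_r(\mathrm{Re}\,w)\,dr$ with
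$t=\mathrm{Im}\,w$, and $p_r*p_y=p_{r+y}$. For $t\geq d$ we have
$|t-y|\leq t-d+y$, and so
\[
-\frac{U_b}{\pi}=\sum_y\int_{|t-y|}^{t+y}\!p_r*\mu_y\,dr
-\int_{t-d}^{t+d}\!p_r*\rho^p\,dr
\geq\int_{t-d}^{t}\!p_r*\rho^h\,dr>0 .
\]
In the strip $0<t<d$ the function $U_b$ is subharmonic. It vanishes on
the real axis and at infinity, so it is negative there too.

Let $\lambda_s$ be the outermost ground-state root at $s=(a,\sigma)$. Fix
$z$ with $\mathrm{Im}\,z>0$, and put
\begin{equation}
u(z)=\lambda_s-id_a/2+z/L\rho_s,\qquad
A_s(z)=V_a(u)\otimes V_a(\bar u).
\label{resonant}
\end{equation}
This is a line (\ref{pair}) with $\delta$ of order $1/L$. Since $U_b<0$,
the term $M_a(u)$ in (\ref{eigen}) is exponentially small. For $G_2$ the
exponents of $\fa_b(u+i)$ and $\fa_b(u+2i)$ cancel, with the same
conclusion. At $\bar u$ the whole curly bracket tends to $1$. The
remaining function $\fa_a(u+id_a/2)$ has modulus tending to
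$e^{-2\pi\mathrm{Im}\,z}<1$, and it changes by $o(1)$ from $\kappa$ to
$\kappa'$. The prefactors at $u$ and $\bar u$ have a product of modulus
one. So the eigenvalue $\Lambda_a(u)\Lambda_a(\bar u)$ of $t_{A_s}$ is
bounded above and away from zero. In the ratio of the prefactors for two
labels, the roots other than those displaced at $s$ contribute
$1+O(\ln L/L)$. Therefore
\begin{equation}
\frac{\Lambda_a^{\kappa'}(u)}{\Lambda_a^{\kappa}(u)}\to
r(z)=\prod_j\frac{z-x_j}{z-x_j'},\qquad
\frac{\Lambda_a^{\kappa'}(\bar u)}{\Lambda_a^{\kappa}(\bar u)}\to
1/\overline{r(z)} .
\label{ratio}
\end{equation}
Here $x_j$ and $x_j'$ are the quantum numbers at $s$ occupied only in
$\kappa$ and only in $\kappa'$, measured from that of $\lambda_s$. The
degree of $r$ is the number of pairs by which $\kappa_s$ and $\kappa_s'$
differ. If it is not zero we choose $z$ with $r(z)$ not real, and then
$|\Delta t_{A_s}|$ stays away from zero.

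Statement (II) now follows. Use in (\ref{ineq}) the lines $A_s$ and
$A_{s'}$ of two Fermi points at which the labels differ. Their $R$-matrix
is a product of four fundamental ones, whose arguments have real parts
bounded away from zero. By (b) the entries of $O_{A_sA_{s'}}$ in a fixed
basis are bounded. Its eigenvalues are then bounded too, although the
inner products degenerate. With $\Delta P=-k$ we get
$\me{h(x)}=O(L^{-2})$, that is, $\me{h_m}=O(L^{-1})$. The choice $A=A_s$,
$B=0$ shows in the same way that $\me{h_m}=O(1)$ for any two labels.
Equation (\ref{cartan}) and $i[H,h(x)]=j(x)-j(x+1)$ give, up to factors
$1+O(1/L)$,
\begin{equation}
\me{n^b_m}=-\frac{\Delta S_b}{\Delta P}\me{h_m},\qquad
\me{j_m}=\frac{\Delta E}{\Delta P}\me{h_m}.
\label{transfer}
\end{equation}
By (\ref{linear}) both ratios are bounded, which proves (II). For a
transition at a single point $s$, they tend to
$\Delta S_b/\Delta P=Z_{ab}/2\pi\rho_s$ and
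$\Delta E/\Delta P=\sigma v_a$.

For (III) we may suppose that the labels differ only at $s$. Take three
lines $V_a(u_i)$ with $u_i=u(z_i)$, put $u_{ij}=u_i-u_j$, and consider
\[
W=u_{12}\Omega_{12}t_3+u_{23}\Omega_{23}t_1+u_{31}\Omega_{31}t_2
=\Tr(X\,T_1T_2T_3).
\]
By the inversion relation $\check R_{aa}(u)=\exp(-iu\gamma+O(u^3))$ for
some matrix $\gamma$. Put $c=i[\gamma_{23},\gamma_{12}]$. Bringing the
three terms to the order $123$ gives
\[
X=u_{12}\gamma_{12}+u_{23}(\gamma_{12}+u_{13}c)
+u_{31}(\gamma_{12}+u_{23}c)+O(L^{-3})=O(L^{-3}).
\]
Let bars denote the lines $V_a(\bar u_i)$. The operator
$Y=t_{\bar1}Wt_{\bar3}t_{\bar2}$ is a trace over the lines
$\bar1,1,2,3,\bar3,\bar2$. Moving $\bar2$ next to $2$ conjugates $X$ by
$R_{3\bar2}R_{\bar3\bar2}$, whose condition number is $O(L)$. The six
lines now form three unitary pairs, and passing to orthonormal bases
costs a factor $O(L^{1/2})$ for each. Thus
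$\|Y\|=O(L^{-3}\cdot L\cdot L^{3/2})=O(L^{-1/2})$. On the other hand, by
(\ref{factor}) and (\ref{ratio}), $|\me{Y}|$ is at least a positive
constant times
\[
\frac{|F|}{L}\Bigl|\sum_{\rm cyclic}(z_1-z_2)[r(z_1)-1][r(z_2)-1]
+o(1)\Bigr| .
\]
The cyclic sum vanishes identically only if $1/(r-1)$ is an affine
function of $z$, that is, only if $r$ has degree one. For higher degree a
suitable choice of the $z_i$ gives $F=O(L^{1/2})$. Then
$|\me{h_m}|=L|\Delta t_0|^2|F|=O(L^{-1/2})$, and (\ref{transfer}) gives
(III).

In order to prove (I) we must control the states of higher energy. Let
$X$ now be $n^b$ or $j$. Its sum $X_0$ is conserved, so
$[H,X(x)]=Y(x)-Y(x+1)$ with $Y$ local. Locality gives
$[X_{-m},[H,X_m]]=(1-e^{ik})([X_0,Y_0]+O(1))$ in norm. Since
$|\kappa\rangle$ is an eigenvector of $X_0$, we obtain the $f$-sum rule
\[
\sum_\psi(E_\psi-E_\kappa)\bigl(|\langle\psi|X_m|\kappa\rangle|^2
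+|\langle\psi|X_{-m}|\kappa\rangle|^2\bigr)=O(L^{-1}),
\]
where $\psi$ runs over all eigenstates. By (B) the negative terms come
from finitely many labels. Their matrix elements were shown to be
bounded, so they total $O(L^{-1})$. The weight of $X_m|\kappa\rangle$
above $E_\kappa+\Gamma/L$ is then at most $\mathrm{const}/\Gamma$,
uniformly in $L$. Below this energy we apply (B), the bounds on $h_m$,
and (\ref{transfer}). Letting $L\to\infty$ and then $\Gamma\to\infty$
proves (\ref{main}) and, in the same sense,
\begin{equation}
j_m\to-\sum_aw_a(J^{a+}_m-J^{a-}_{-m}).
\label{jlimit}
\end{equation}

The normalization is fixed by a Schwinger term. Define the local operator
$D^b(x)=i[\sum_{y>x}n^b(y),\mathcal Q]$, keeping only the terms of
$\mathcal Q$ which straddle the bond $(x,x+1)$. Summation by parts gives
$[n^b_m,j_l]=-kD^b_{m+l}+O(L^{-1})$ in norm. Moreover
$D^b(L)=\partial_{\phi_b}\mathcal Q$. Differentiating
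$[t_A,\mathcal Q]=0$ gives
\[
\Delta t_A\,\me{D^b(L)}=\Delta\mathcal Q\,\me{\partial_{\phi_b}t_A}.
\]
For $\kappa'\neq\kappa$ we take $A=A_s$ at a point where they differ.
Unitarity bounds $\partial_{\phi_b}t_A$, and
$\Delta\mathcal Q=O(L^{-1})$. So the off-diagonal elements of $D^b(x)$
tend to zero. By the Hellmann-Feynman theorem and (\ref{linear}), the
diagonal ones tend to $(e_b^\dr,\epsilon'')/2\pi$. Since the derivative
of the kernel of $K$ is antisymmetric,
\[
(f',g^\dr)+(f^\dr,g')
=\sum_s\sigma f_a^\dr(\sigma\xi_a)\,g_a^\dr(\sigma\xi_a).
\]
With $f=e_b$ and $g=\epsilon'$ we conclude that
\begin{equation}
\me{[n^b_m,j_l]}\to
-2m\,\delta_{m+l,0}\,\delta_{\kappa\kappa'}\sum_aZ_{ab}w_a .
\label{schwinger}
\end{equation}

The matrix $Z$ is invertible. Indeed, suppose that $f$ is constant and
that $f^\dr$ vanishes at all Fermi points. Differentiation gives
$(1+K)(f^\dr)'=0$, so $f^\dr=0$ on the zones and $f=0$.

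Now pass to a subsequence along which all matrix elements of the $J^s_m$
converge, and put $\Phi^a_m=J^{a+}_m+J^{a-}_{-m}$. The limits
(\ref{main}) and (\ref{jlimit}) hold in norm, so they may be inserted in
products of two operators. From $[n^b_m,n^c_l]=0$ and (\ref{schwinger})
we get
\[
[\Phi^a_m,\Phi^c_l]=0,\qquad
\sum_cw_c\,[\Phi^a_m,J^{c+}_l-J^{c-}_{-l}]=2mw_a\delta_{m+l,0}.
\]
For $a\neq c$ the four terms of the first commutator change different
pairs of the degrees $|\kappa_s|$, so each vanishes. The two relations
then give
$[\Phi^a_m,J^{a+}_l]=-[\Phi^a_m,J^{a-}_{-l}]=m\delta_{m+l,0}$. Separating
degrees once more gives the commutators in (\ref{KM}). Every subsequence
contains one of this kind, and only finitely many matrix elements enter
(\ref{KM}). This completes the proof of (I).

We close with the consequences for the critical theory. Let $|s\rangle$
be the state with a single box at $s=(a,\sigma)$. It is the only state of
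its degree, so (I) gives, for a suitable choice of its phase,
\[
\langle s|n^b_{-\sigma}|\emptyset\rangle\to Z_{ab}
\qquad(b=1,\dots,\nu).
\]
This is the relation proposed in Ref.~\cite{CCN}. In each degree, the
Fock space generated from $|\emptyset\rangle$ has as many states as there
are labels. The currents therefore act irreducibly on the limiting space.
The Sugawara construction yields $2\nu$ commuting Virasoro algebras of
central charge one, with $\mathcal L^s_0=|\kappa_s|$, and
$(L/2\pi)(H-E_\emptyset)\to\sum_av_a(\mathcal L^{a+}_0+\mathcal L^{a-}_0)$.

Hermitian combinations of finitely many $J^s_m$ are essentially
self-adjoint on the span of the labels. By (\ref{main}) and the
Trotter-Kato theorem, the exponentials of the corresponding density modes
converge. So does the time evolution at fixed $t/L$. All multi-time
characteristic functions of the density modes in the ground state thus
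become Gaussian, with covariance
\[
\langle n^b_m(t)\,n^c_{-m}(0)\rangle\to
|m|\sum_aZ_{ab}Z_{ac}\,e^{-iv_a|k|t}.
\]
At $k=2\pi m/L$ the static susceptibility per site tends to
$\sum_aZ_{ab}Z_{ac}/\pi v_a$, and the stiffness carried by frequencies of
order $k$ tends to $\sum_av_aZ_{ab}Z_{ac}/2\pi$. The response functions
which characterize dynamical decoupling in Ref.~\cite{CCN} thus follow
from the spectrum, for every Lie type.

We have not proved (A) and (B) themselves. Phases with Fermi seas of
strings, the Hubbard chain and graded chains are not covered. When a
transition leads to a degenerate level, (I) and (III) fix its total
weight and the Bethe states which can carry it, but we have not
determined how the weight is divided among them.

\end{document}
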